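\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\Cnest}{C_{\mathrm{nest}}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}:}\ }

\begin{document}

\title{The Capacity of the Gaussian Multiple-Access Channel with a Single Linear Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetric capacity of the modulo-additive Gaussian multiple-access channel is determined under the restriction that all users transmit from one linear code. The result holds for any number of users, all real gains and every signal-to-noise ratio (SNR), and the converse covers every linear code. The capacity is also found for a shared nested lattice code with a good coarse lattice, with or without a modulo operation at the receiver. For the two-user modulo channel with gain $\gamma$ and $\SNR\ge4$, the capacity over all nested lattice codes is the smaller of $\frac14\log\SNR$ and $\frac12\log\min_{q\ge1,r}(q^2+\SNR(q\gamma-r)^2)$. With three users, or without the modulo operation, a cubic coarse lattice can outperform every good one.
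\end{abstract}

\begin{IEEEkeywords}
Multiple-access channel, linear codes, nested lattice codes, converse, interference alignment.
\end{IEEEkeywords}

\section{Introduction}

Lattice interference alignment requires the transmitters of a network to draw their codewords from one lattice. An integer combination of interfering codewords then collapses into a single codeword, and the receiver has fewer signals to resolve \cite{BPT,EO}. The same structure can also work against the receiver. When the gains are nearly proportional to small integers, many tuples of codewords produce almost the same output.

Ordentlich and Erez \cite{OE} isolated this effect in a two-user modulo-additive Gaussian multiple-access channel (MAC) whose users share one linear code, and proved an achievable symmetric rate. They left open how tight this rate is, what happens with more users, and what is gained from a better coarse lattice. This paper addresses the three questions by proving capacity theorems.

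\subsection{Related Work}

Later achievability results build on compute-and-forward \cite{NG}. Ordentlich, Erez and Nazer \cite{OEN} decode $K$ independent integer combinations of $K$ lattice codewords. With a single codebook this gives the smallest of the $K$ computation rates. Zhu and Gastpar \cite{ZG} and Sen and Kim \cite{SK} reach the unconstrained MAC capacity region, at high enough SNR in the former case, by shaping the users differently. The users then no longer share a codebook.

The closest results are those of Lim, Feng, Pastore, Nazer and Gastpar. They analyze simultaneous decoding of randomly dithered nested linear codes over a fixed finite field, with one rate constraint per subspace \cite[Corollary~2]{Lim}, and they extend the analysis to continuous inputs by discretization \cite{Pastore}. Our rate expressions are of the same type, and the classification of error events by subspaces and the passage to large fields follow their approach. Sen, Lim and Kim \cite{SLK} prove outer bounds for such random ensembles. These bounds do not constrain an individual code.

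We know of no earlier converse that matches an achievable rate for this channel over all linear codes. Ours starts by revealing a coset of a subgroup to the receiver, a device familiar from single-user group codes \cite{CF}.

\subsection{Summary of Results}

Theorem~\ref{thm:two} gives the exact capacity in the model of \cite{OE}, for every gain and every SNR. Theorem~\ref{thm:K} does the same for any number of users. The converse rests on the observation that no finite subgroup of the circle conveys more information than the whole circle, under any of the relevant conditionings. The direct part uses neither dithers nor shaping. At some gains this rules out all codes of odd order, and we append a short suffix of even order that removes the ambiguity.

Theorem~\ref{thm:nest} treats nested lattice codes. It gives the capacity for good coarse lattices and any number of users. For the two-user modulo channel at $\SNR\ge4$, it shows that no coarse lattice does better. Proposition~\ref{prop:cubic} shows that this last statement fails both for three users and for the channel without a modulo operation.

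Section~\ref{sec:not} fixes notation. Sections~\ref{sec:lin} and~\ref{sec:nest} treat linear and nested lattice codes, respectively. Section~\ref{sec:ia} applies the results to interference alignment, and Section~\ref{sec:cost} evaluates the cost of sharing a code. Section~\ref{sec:conc} lists what remains open.

\section{Notational Conventions}
\label{sec:not}

Logarithms are to base $2$. For a lattice $\Lambda\subset\RR^n$ with Voronoi cell $\cV$, we write $x^*$ for the representative of $x$ modulo $\Lambda$ in $\cV$. Matrices are reduced column by column. We identify $\RR^n/\Lambda$ with $\cV$, and multiplication by a real gain always acts on the representative. Differential entropies on $\cV$ refer to Lebesgue measure.

In Section~\ref{sec:lin} each coordinate is reduced modulo $L\ZZ$, where $L=\sqrt{12}$. We write $\TT=\RR/L\ZZ=[-L/2,L/2)$, and $\TT_m$ for its subgroup of order $m$.

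An integer matrix with $K$ columns is \emph{primitive} if its rows are part of a basis of $\ZZ^K$. The matrix with no rows is allowed. A sublattice of $\ZZ^K$ is primitive if it is the row lattice of such a matrix, or equivalently, if it is the intersection of $\ZZ^K$ with a subspace.

Two properties of a random vector $A\in\RR^n$ with a density and finite entropy are used repeatedly.

\begin{property}\label{p1}
$h(A^*)=h(A)-H(A-A^*\mid A^*)\le h(A)$.
\end{property}

\begin{property}\label{p2}
For an integer $q\ge1$, $\ h(A^*)\le h([qA]^*)\le h(A^*)+n\log q$.
\end{property}

The first is the chain rule. For the second, multiplication by $q$ preserves the uniform law on $\RR^n/\Lambda$, so it cannot increase the divergence from that law. Moreover, the density of $[qA]^*$ at $[qx]^*$ is at least $q^{-n}$ times the density of $A^*$ at $x$.

\section{Symmetric Capacity of the Gaussian MAC with a Single Linear Codebook}
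\label{sec:lin}

\subsection{Problem statement}

Let $K\ge2$, $\gamma_1=1$ and $\gamma_2,\dots,\gamma_K\in\RR$. The channel is
\begin{equation}
Y=[f(X)+Z]^*,\qquad f(x)=\Big[\sum_{i=1}^K\gamma_ix_i\Big]^*,\quad x\in\TT^K,
\label{eq:chan}
\end{equation}
with i.i.d.\ noise $Z\sim\mathcal N(0,1/\SNR)$. For $K=2$ we write $\gamma=\gamma_2$, which is the model of \cite{OE}.

A \emph{linear code} is a finite subgroup $\cC\subset\TT^n$ whose codewords have average power at most $1$ per coordinate. Its rate is $\frac1n\log|\cC|$. Each user sends an independent, uniformly chosen codeword of $\cC$, and $P_e$ is the probability that the receiver fails to recover the ordered tuple.\footnote{The definition in \cite{OE} formally allows an encoder that is not injective. With $2^{nR}$ messages one then has $|\cC|\ge(1-P_e)2^{nR}$, and the law of a codeword is within $P_e$ of uniform in total variation. Hence nothing is gained.} A rate $R$ is achievable if there are codes of rate at least $R$ with $P_e\to0$ as $n\to\infty$. The supremum of achievable rates is $\Clin$.

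\subsection{Connection to the unconstrained MAC and previous results}

Since the output lies in $\TT$, the sum rate of any codebooks is at most
\[
C_0=\log L-h(Z^*).
\]
For two users and one linear code, \cite[Theorem~1]{OE} shows that rates below
\begin{equation}
\max_p\min\bigg\{-\frac12\log\Big(\frac1{p^2}+\sqrt{\tfrac{2\pi}{3\SNR}}+\frac1pe^{-\frac{3\delta^2\SNR}{2p^2}}+2e^{-\frac{3\SNR}{8}}\Big),\
-\log\Big(\frac1p+\sqrt{\tfrac{2\pi}{3\delta^2\SNR}}+2e^{-\frac{3\SNR}{8}}\Big)\bigg\}
\label{eq:OE}
\end{equation}
are achievable. Here $\delta$ is the least distance of $\gamma,2\gamma,\dots,(p-1)\gamma$ from $\ZZ$, and $p$ ranges over a set of primes that is empty when $2\gamma\in\ZZ$. Because $\delta\le\frac12$, the rate \eqref{eq:OE} can be positive only if $\SNR>8\pi/3$.

\subsection{Main results and discussion}

\begin{theorem}[Two users]\label{thm:two}
Let $U$ be uniform on $\TT$ and independent of $Z$. For every $\gamma\in\RR$ and $\SNR>0$,
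\begin{equation}
\Clin=\min\Big\{\frac{C_0}{2},\ \min_{q\ge1,\ r\in\ZZ}h\big([(q\gamma-r)U+qZ]^*\big)-h(Z^*)\Big\},
\label{eq:two}
\end{equation}
where $q$ and $r$ are integers.
\end{theorem}

\begin{theorem}[Any number of users]\label{thm:K}
Let $Y$ be the output of \eqref{eq:chan} when the input $\bv U$ is uniform on $\TT^K$, and let
\[
R^\star=\inf_{M}\frac{I(\bv U;Y\mid[M\bv U]^*)}{K-j},
\]
where $M$ ranges over primitive $j\times K$ matrices with $0\le j<K$. For every $\SNR>0$, $\Clin=R^\star$ if $\gamma_1,\dots,\gamma_K$ are distinct modulo $1$, and $\Clin=0$ otherwise.
\end{theorem}

\textbf{Discussion:} A receiver that is told $j$ primitive integer combinations of the codewords must still resolve $|\cC|^{K-j}$ tuples. Theorem~\ref{thm:K} says that, for distinct gains modulo $1$, these are the only obstructions.

Only finitely many pairs $(q,r)$ matter in \eqref{eq:two}. Put $a=q\gamma-r$ and $s^2=a^2+q^2/\SNR$. The density $g$ of $aU+qZ$ is symmetric and unimodal, and $g(0)$ is at most both $1/(|a|L)$ and $\sqrt{\SNR/2\pi}/q$. Hence $s^2g(0)^2\le\frac1{12}+\frac1{2\pi}<\frac14$. Comparing a sum with an integral shows that the reduced density is at most $g(0)+1/L$. Therefore
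\begin{equation}
h([aU+qZ]^*)\ge-\log\Big(\frac1{2s}+\frac1L\Big).
\label{eq:low}
\end{equation}
The term of $(q,r)$ thus tends to $C_0$ as $s\to\infty$.

\step{Example}
Let $\gamma=r_0/q_0$ in lowest terms. By Property~\ref{p2}, the pair $(q_0,r_0)$ gives $\Clin\le\log q_0$ at every SNR. This proves, for all linear codes, the saturation that \cite{OE} explains informally for a random ensemble.

As $\SNR\to\infty$, the term of $(q_0,r_0)$ tends to $\log q_0$ by Property~\ref{p1}. Its multiples give no smaller terms. All other pairs have $s\ge1/q_0$, so their terms diverge uniformly by \eqref{eq:low}. Hence $\Clin\to\log q_0$.

In particular, $\Clin\to1$ for $\gamma=\frac12$, where \eqref{eq:OE} gives no rate. At this gain every code of odd order fails, because $(\bv x_1,\bv x_2)$ and $([\bv x_1+\bv x_2]^*,-\bv x_2)$ produce the same output.

\subsection{Proof of Theorems~\ref{thm:two} and~\ref{thm:K}}

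Let $\kappa(y|x)$ be the transition density of \eqref{eq:chan}. It is bounded above and below by positive constants. For a closed subgroup $\cH\subseteq\TT^K$, let $\kappa_\cH(y|x)$ be the average of $\kappa(y|x+v)$ over $v\in\cH$, and define
\[
J(\cH)=I(\bv U;Y\mid\bv U+\cH)=h(Y\mid\bv U+\cH)-h(Z^*).
\]
Thus $R^\star=\inf_MJ(\ker M)/(K-j)$, with kernels taken in $\TT^K$. A subspace $S\subseteq\FF_p^K$ defines the subgroup $\cH_S=\frac LpS\subseteq\TT_p^K$. We need three lemmas, which are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:quant}
Let $X$ be uniform on $\TT_m^K$, where $m\ge1$, and let $Y_X$ be the corresponding output. Then $I(X;Y_X\mid X+\cH)\le J(\cH)$ for every closed subgroup $\cH$. Equality holds if $\cH\subseteq\TT_m^K$.
\end{lemma}

\begin{lemma}\label{lem:limit}
As $p\to\infty$ through the primes,
\[
\liminf_{p}\ \min_{0\ne S\subseteq\FF_p^K}\frac{J(\cH_S)}{\dim S}\ge R^\star .
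\]
\end{lemma}

\begin{lemma}\label{lem:rigid}
Suppose the gains are distinct modulo $1$, and let $m\ge2K$ be even. Let $\Gamma$ be a subgroup of $\TT_m^K\times\TT_m^K$ that projects onto each factor. If $f(x)=f(x')$ for all $(x,x')\in\Gamma$, then $x=x'$ for all $(x,x')\in\Gamma$.
\end{lemma}

\step{Converse}
Fix any linear code and a primitive $j\times K$ matrix $M$. Let $X_t\in\TT^K$ be the input at time $t$, and reveal $[MX_t]^*$ for all $t$ to the receiver. A unimodular completion of $M$ is an automorphism of $\cC^K$. So the transmitted tuple is conditionally uniform over $|\cC|^{K-j}$ candidates, and Fano's inequality gives
\[
(1-P_e)(K-j)\log|\cC|-1\le\sum_{t=1}^n\Big(h\big(Y_t\mid[MX_t]^*\big)-h(Z^*)\Big).
\]
The projection of $\cC$ on coordinate $t$ is a finite subgroup $\TT_{m_t}$ of $\TT$, and $X_t$ is uniform on $\TT_{m_t}^K$. By Lemma~\ref{lem:quant}, each summand is at most $J(\ker M)$. Hence $\Clin\le R^\star$ for all gains.

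\step{Gains that coincide modulo one}
Suppose $\gamma_i\in\ZZ$ for some $i\ge2$. Adding any $\bv c\in\cC$ to $\bv x_i$ and $-\gamma_i\bv c$ to $\bv x_1$ leaves the output unchanged, so $P_e\ge1-1/|\cC|$.

Suppose next that $\gamma_i-\gamma_l=z\in\ZZ$ for distinct $i,l\ge2$. Exchange $\bv x_i$ and $\bv x_l$, and replace $\bv x_1$ by $[\bv x_1-z(\bv x_l-\bv x_i)]^*$. This involution of $\cC^K$ preserves the output and fixes only tuples with $\bv x_i=\bv x_l$. So $P_e\ge\frac12(1-1/|\cC|)$.

In both cases $\Clin=0$. From now on the gains are distinct modulo $1$, and $0<R<R^\star$.

\step{Construction of the ensemble}
By Lemma~\ref{lem:limit}, we can fix an odd prime $p\ge K$ and an $\epsilon>0$ such that
\begin{equation}
J(\cH_S)>R\dim S+2\epsilon\quad\text{for all nonzero }S\subseteq\FF_p^K.
\label{eq:choice}
\end{equation}
Put $m=2p$, $\ell=\lceil\sqrt n\rceil$, $n_0=n-\ell$, $k=\lceil nR/\log p\rceil$ and $k'=\lceil\log n\rceil$. The message group is $\mathcal A=\FF_p^k\times\FF_2^{k'}$. Draw $G$ uniformly from $\FF_p^{n_0\times k}$. Independently, draw $\ell$ independent uniform homomorphisms $\chi_1,\dots,\chi_\ell:\mathcal A\to\TT_m$.

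\step{Encoding}
The codeword of $(\bv w,\bv b)\in\mathcal A$ has the prefix $[\frac LpG\bv w]^*$ and the suffix $(\chi_t(\bv w,\bv b))_{t\le\ell}$. This map is a homomorphism, so its image is a subgroup of $\TT^n$.

Over the code, each prefix coordinate is either zero or uniform on $\TT_p$, so it has power at most $1-p^{-2}$. Each suffix coordinate has power at most $3$. The power constraint therefore holds for large $n$.

Arrange the users' messages as the columns of $\bv W\in\FF_p^{k\times K}$ and $\bv B\in\FF_2^{k'\times K}$.

\step{Decoding}
Let $\imath_S(x,y)=\log\big(\kappa(y|x)/\kappa_{\cH_S}(y|x)\big)$. Call $\bv W'$ \emph{plausible} if the rows $X'_t$ of $[\frac LpG\bv W']^*$ satisfy
\begin{equation}
\sum_{t=1}^{n_0}\imath_S(X'_t,Y_t)>n_0\big(J(\cH_S)-\epsilon\big)\quad\text{for all nonzero }S .
\label{eq:test}
\end{equation}
The decoder considers the pairs $(\bv W',\bv B')$ in which $\bv W'$ is plausible and both matrices have rank $K$. Among them it selects the one whose suffix has the largest likelihood.

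\step{Analysis of error probability}
Both $\bv W$ and $\bv B$ have rank $K$, except with probability at most $p^{K-k}+2^{K-k'}$. Fix such messages. The prefix inputs $X_t$ are then i.i.d.\ uniform on $\TT_p^K$. By the equality case of Lemma~\ref{lem:quant}, $\imath_S(X_t,Y_t)$ has mean $J(\cH_S)$. There are finitely many $S$, so $\bv W$ is plausible with probability tending to one.

For a competitor $\bv W'$, let $\mathcal R\subseteq\FF_p^{2K}$ be the row space of $[\bv W\ \bv W']$, and let $S=\{v:(0,v)\in\mathcal R\}$. Since $\bv W$ has rank $K$, there is a matrix $A\in\FF_p^{K\times K}$ such that
\[
\mathcal R=\{(x,xA+v):x\in\FF_p^K,\ v\in S\}.
\]
The rows of $\bv W'-\bv WA$ lie in $S$. Thus at most $p^{K^2+k\dim S}$ competitors give rise to a given $S$.

\emph{Case A: $S\ne0$.} The rows of $G[\bv W\ \bv W']$ are i.i.d.\ uniform on $\mathcal R$. Given $G\bv W$ and the prefix output, the $X'_t$ are therefore independent, and each is uniform on a coset of $\cH_S$. The average of $\kappa/\kappa_{\cH_S}$ over any such coset is $1$. By Markov's inequality, \eqref{eq:test} holds with probability at most $2^{-n_0(J(\cH_S)-\epsilon)}$. By \eqref{eq:choice} and the union bound, the probability that some competitor of this kind is plausible tends to zero.

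\emph{Case B: $S=0$.} Now $\bv W'=\bv WA$, so at most $p^{K^2}2^{Kk'}$ pairs $(\bv W',\bv B')\ne(\bv W,\bv B)$ remain. Fix one in which both matrices have rank $K$.

Apply a uniform homomorphism $\chi$ to the $K$ true messages and to the $K$ competing ones. The result $(x,x')$ is uniform on a subgroup $\Gamma\subseteq\TT_m^K\times\TT_m^K$. Since $\TT_m=\TT_p\oplus\TT_2$ and all four matrices have rank $K$, both projections of $\Gamma$ are onto. Homomorphisms to $\TT_m$ separate the points of $\mathcal A$, so $\Gamma$ contains a pair with $x\ne x'$. Lemma~\ref{lem:rigid} now gives $\Pr(f(x)\ne f(x'))\ge m^{-2K}$.

Whenever $f(x)\ne f(x')$, the two output densities differ. Hence
\[
\EE\int_\TT\sqrt{\kappa(y|x)\kappa(y|x')}\,dy\le\beta,
\]
where $\beta<1$ depends only on $m$ and the channel. By the Bhattacharyya bound, the competing suffix is at least as likely as the true one with probability at most $\beta^\ell$. The total contribution of Case B is at most $p^{K^2}2^{Kk'}\beta^\ell$, which tends to zero.

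Some encoder in the ensemble therefore has vanishing message error probability. It is injective for large $n$, because a nontrivial kernel forces an error probability of at least $\frac12$. Its rate is at least $R$. This proves Theorem~\ref{thm:K}.

\step{Specialization to two users}
The matrix with no rows gives $J=C_0$. For $M=(q,r)$ with $q$ and $r$ coprime, let $T=[qU_1+rU_2]^*$, which is uniform on $\TT$. Then
\[
J(\ker M)=I(\bv U;Y)-I(T;Y)=h(T\mid Y)-h(Z^*).
\]
We have $[qY-T]^*=[(q\gamma-r)U_2+qZ]^*$. Also, $Y$ is independent of $(U_2,Z)$, because $U_1$ is uniform. So $J(\ker M)$ is the term of $(q,r)$ in \eqref{eq:two}.

The pairs with $q=0$ give $C_0$ and are redundant, and we may take $q>0$ by symmetry. Pairs that are not coprime may be included, by Property~\ref{p2}. Thus $R^\star$ equals the right side of \eqref{eq:two}. If $\gamma\in\ZZ$, the pair $(1,\gamma)$ makes this value zero, in agreement with Theorem~\ref{thm:K}. This proves Theorem~\ref{thm:two}. \hfill$\blacksquare$

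\section{Symmetric Capacity with a Single Nested Lattice Codebook}
\label{sec:nest}

\subsection{Problem statement}

We use the dithered codes of \cite{EZ}. A nested lattice code is a pair of lattices $\Lambda\subseteq\Lambda_f\subset\RR^n$ such that the uniform law on the Voronoi cell $\cV$ of $\Lambda$ has power at most $1$ per coordinate. Its rate is $\frac1n\log|\Lambda_f/\Lambda|$.

User $i$ chooses $\bv T_i$ uniformly in $\Lambda_f/\Lambda$ and sends $\bv X_i=[\bv T_i+\bv D_i]^*$. The dithers $\bv D_i$ are independent, uniform on $\cV$, and known to the receiver. We collect these vectors as the columns of $n\times K$ matrices $\bv T$, $\bv D$ and $\bv X$.

Let $V$ be the volume of $\cV$. The power constraint implies $V^{2/n}\le2\pi e$. A sequence of coarse lattices is \emph{good} if $V^{2/n}\to2\pi e$.

Let $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_K)^T$, with $\gamma_1=1$ as before, and let $\tilde{\bv Y}=\bv X\boldsymbol\gamma+\bv Z$. We consider two receivers, each with an associated positive definite matrix $Q$ and a vector $b$:
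\begin{align*}
\text{unreduced:}&\quad\bv Y=\tilde{\bv Y},& Q&=I+\SNR\,\boldsymbol\gamma\boldsymbol\gamma^T,& b&=\frac{\SNR\,\boldsymbol\gamma}{1+\SNR\|\boldsymbol\gamma\|^2};\\
\text{reduced:}&\quad\bv Y=\tilde{\bv Y}^*,& Q&=I-e_1e_1^T+\SNR\,\boldsymbol\gamma\boldsymbol\gamma^T,& b&=e_1.
\end{align*}
The determinants of $Q$ are $1+\SNR\|\boldsymbol\gamma\|^2$ and $\SNR$, respectively. For a primitive sublattice $S\subseteq\ZZ^K$ of rank $d\ge1$, with $K\times d$ basis matrix $P$, put $\det_QS=\det(P^TQP)$. Define
\[
\Phi(Q)=\min_S\frac1{2d}\log{\det}_QS .
\]
This is the least slope of the lattice $(\ZZ^K,Q)$ in the sense of \cite{Grayson}.

\subsection{Main result and discussion}

\begin{theorem}\label{thm:nest}
\mbox{}
\begin{enumerate}
\item[(a)] For every $K\ge2$ and all gains, the symmetric capacity over nested lattice codes with good coarse lattices is $\Phi(Q)$. This holds at every SNR for the unreduced channel, and at $\SNR\ge4$ for the reduced channel.
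\item[(b)] For the reduced channel with $K=2$ and $\SNR\ge4$, the symmetric capacity over \emph{all} nested lattice codes is
\begin{equation}
\Cnest(\gamma)=\min\Big\{\frac14\log\SNR,\ \frac12\log\min_{q\ge1,\ r\in\ZZ}\big(q^2+\SNR(q\gamma-r)^2\big)\Big\}.
\label{eq:nest}
\end{equation}
\end{enumerate}
\end{theorem}

\textbf{Discussion:} The condition $\SNR\ge4$ covers the whole range in which \eqref{eq:OE} is positive. For the unreduced channel, $\Phi(Q)$ is the kind of expression that simultaneous decoding yields with Gaussian inputs \cite{Pastore}. Part (a) attains it with one Voronoi codebook and supplies the converse.

It is natural to ask whether the restriction to good lattices can always be dropped, as it is in part (b). It cannot.

\begin{proposition}\label{prop:cubic}
Consider either the unreduced channel with $\boldsymbol\gamma=(1,1)^T$, or the reduced channel with $\boldsymbol\gamma=(1,\alpha,\alpha)^T$ and $\alpha$ irrational. Then $\Phi(Q)\le\frac12$ at every SNR. For all large SNR, the coarse lattice $L\ZZ^n$ achieves the rate $0.61$.
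\end{proposition}

The proof is in Appendix~\ref{app:B}.

\subsection{Proof of Theorem~\ref{thm:nest}}

Define $\bv E=\bv X-\tilde{\bv Y}b^T$. In both models the receiver knows $\tilde{\bv Y}b^T$ modulo $\Lambda^K$.

If $\bv X$ had i.i.d.\ standard Gaussian entries, the rows of $\bv E$ would be i.i.d.\ $\mathcal N(0,Q^{-1})$. In the unreduced model, this is the usual error covariance of MMSE estimation. In the reduced model, a row $e$ of $\bv E$ is determined by the independent variables $\boldsymbol\gamma^Te=-Z$ and $e_i=X_i$ for $i\ge2$.

The actual columns of $\bv X$ are independent and uniform on $\cV$. They have zero mean and power at most $1$, so $\frac1n\EE[\bv E^T\bv E]\preceq Q^{-1}$.

The next lemma, proved in Appendix~\ref{app:B}, holds for every coarse lattice that meets the power constraint.

\begin{lemma}\label{lem:any}
Let $\bv U$ be uniform on $\cV$ and independent of $\bv Z$.
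\begin{enumerate}
\item[(a)] If $\SNR\ge4$, then $\log V-h(\bv Z^*)\le\frac n2\log\SNR$.
\item[(b)] For $a\in\RR$ and an integer $q\ge1$, $\ h([a\bv U+q\bv Z]^*)-h(\bv Z^*)\le\frac n2\log(q^2+a^2\SNR)$.
\end{enumerate}
\end{lemma}

\step{Converse}
Consider a code of rate $R$. Let $S$ be primitive of rank $d$, let $j=K-d$, and let $M$ be a primitive $j\times K$ matrix with integer kernel $S$. Reveal $[\bv TM^T]^*$ to the receiver. Together with $\bv D$, it determines $\bv N=[\bv XM^T]^*$, which is uniform on $\cV^j$. Fano's inequality gives
\begin{align}
(1-P_e)dnR-1&\le h(\bv Y\mid\bv N)-h(\bv Y\mid\bv X)\nonumber\\
&=I(\bv X;\bv Y)-j\log V+h(\bv N\mid\bv Y)\nonumber\\
&\le I(\bv X;\bv Y)-j\log V+h([\bv EM^T]^*).
\label{eq:conv}
\end{align}
We have $I(\bv X;\bv Y)\le\frac n2\log\det Q$. This is the Gaussian bound in the unreduced model, and Lemma~\ref{lem:any}(a) in the reduced one. By Property~\ref{p1} and the covariance bound,
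\[
h([\bv EM^T]^*)\le\frac n2\log\det(2\pi e\,MQ^{-1}M^T).
\]
Choose a unimodular matrix whose first $d$ columns are $P$ and whose inverse has $M$ as its last $j$ rows. Jacobi's identity for complementary minors gives $\det Q\cdot\det(MQ^{-1}M^T)=\det_QS$. Hence
\[
(1-P_e)R\le\frac1{2d}\log{\det}_QS+\frac j{2d}\log\frac{2\pi e}{V^{2/n}}+\frac1n .
\]
For good coarse lattices the last two terms vanish. This proves the converse in (a).

For (b), $S=\ZZ^2$ has $j=0$, and gives the bound $\frac14\log\SNR$ for every $\Lambda$. Now take $M=(q,r)$ with $q\ge1$ and $q,r$ coprime. Then $\bv EM^T=-((q\gamma-r)\bv X_2+q\bv Z)$ and $I(\bv X;\bv Y)=\log V-h(\bv Z^*)$. The volume cancels in \eqref{eq:conv}, and Lemma~\ref{lem:any}(b) gives the second term of \eqref{eq:nest}.

Finally, \eqref{eq:nest} equals $\Phi(Q)$. Indeed, $S=\ZZ\cdot(-r,q)$ has $\det_QS=q^2+\SNR(q\gamma-r)^2$, and the case $q=0$ is redundant. It remains to achieve $\Phi(Q)$ with good coarse lattices.

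\step{Construction of the ensemble}
A \emph{random lattice} of a given covolume is one drawn from the $\mathrm{SL}_n(\RR)$-invariant probability measure. We use three published facts.
\begin{enumerate}
\item There is a constant $c>0$ with the following property. With probability tending to one, the translates by a random lattice of covolume $V$ of a ball of volume $cn^3V$ cover $\RR^n$ \cite[Theorem~1.2]{ORW}.
\item Let $p$ be prime and $k\le n$. If $\Lambda$ is a random lattice and $\Lambda_f$ is uniform among its superlattices with quotient $\FF_p^k$, then $\Lambda_f$ is a random lattice \cite[Proposition~2.1]{ORW}.
\item Let $1\le d<n$ and let $g\ge0$ be measurable on $\RR^{n\times d}$. For a random lattice of covolume $v$, the expected sum of $g$ over all linearly independent $d$-tuples of lattice vectors is $v^{-d}\int g$ \cite{Siegel,Rogers}.
\end{enumerate}
Fix $0<R<\Phi(Q)$, and choose $\epsilon>0$ so that $\rho=(1+\epsilon)2^{2R}<2^{2\Phi(Q)}$. Choose $V$ so that the ball of radius $\sqrt n$ has volume $cn^3V$. Then $V=(2\pi e)^{n/2}2^{-o(n)}$. Fix a prime $p>2^R$, put $k=\lceil nR/\log p\rceil$, and draw $\Lambda$ and $\Lambda_f$ as in the second fact.

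With probability tending to one, $\cV$ lies in the ball of radius $\sqrt n$. On this event the power constraint holds and the coarse lattices are good. Moreover, the density of $\bv X$ is then at most $\big((2\pi e)^{n/2}/V\big)^K=2^{o(n)}$ times the standard Gaussian density.

\step{Decoding}
We use lattice decoding after linear estimation, as in \cite{EZ,ECD}. The matrix $\bv E$ lies in the coset $\bv D-\tilde{\bv Y}b^T+\Lambda_f^K$, which the receiver knows. The decoder looks for the unique member of this coset in
\[
\mathcal T=\{F\in\RR^{n\times K}:F^TF\preceq n(1+\epsilon)Q^{-1}\}.
\]
If it finds $\bv E$, it recovers $\bv T=[\bv E+\tilde{\bv Y}b^T-\bv D]^*$.

\step{Analysis of error probability}
An error requires that $\bv E\notin\mathcal T$, or that $\bv E+F\in\mathcal T$ for some nonzero $F\in\Lambda_f^K$. In view of the density bound, it suffices to show that this event has exponentially small probability when $\bv E$ is Gaussian and independent of $\Lambda_f$. For $\bv E\notin\mathcal T$, this follows from Chernoff bounds on the $K^2$ entries of $\bv E^T\bv E$.

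For each nonzero primitive $S$, fix a basis matrix $P$. Every nonzero $F\in\Lambda_f^K$ can be written as $\Theta P^T$, where $S$ is the set of integer points in the row space of $F$, and $\Theta$ consists of $d$ independent vectors of $\Lambda_f$. To see this, expand the columns of $F$ in a basis of $\Lambda_f$; the rows of the resulting integer matrix lie in $S$.

Suppose $\bv E+\Theta P^T\in\mathcal T$. Multiplying on the right by $QP(P^TQP)^{-1/2}$ gives
\[
\big\|\bv EQP(P^TQP)^{-1/2}+\Theta(P^TQP)^{1/2}\big\|_{\mathrm F}^2\le nd(1+\epsilon).
\]
For any $\bv E$, the set of such $\Theta$ has volume at most $(2\pi e(1+\epsilon))^{nd/2}(\det_QS)^{-n/2}$. The covolume of $\Lambda_f$ is $Vp^{-k}$. By the second and third facts, the expected number of offending $F$ is at most
\begin{equation}
2^{o(n)}\sum_S\Big(\frac{\rho^{d}}{\det_QS}\Big)^{n/2}.
\label{eq:sum}
\end{equation}
Each ratio in \eqref{eq:sum} is at most $\rho\,2^{-2\Phi(Q)}<1$.

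The sublattice $S$ is determined by the vector of $d\times d$ minors of $P$. This is a nonzero integer vector with at most $2^K$ entries, and by the Cauchy--Binet formula its squared norm is at most a constant times $\det_QS$. Hence $\sum_S(\det_QS)^{-2^K}<\infty$, which also shows that the minimum defining $\Phi$ exists. It follows that \eqref{eq:sum} decays exponentially in $n$.

Some sequence of pairs with good coarse lattices therefore has $P_e\to0$. \hfill$\blacksquare$

\section{Application to Interference Alignment}
\label{sec:ia}

In the integer-interference channel of \cite{OE}, receiver $j$ observes
\[
\bv Y_j=h_{jj}\bv X_j+\sum_{i\ne j}a_{ji}\bv X_i+\bv Z_j,\qquad a_{ji}\in\ZZ,
\]
and wants only message $j$. The powers and noise variances are as above.

\begin{corollary}
For $\SNR\ge4$, every symmetric rate below $\min_j\Cnest(h_{jj})$ is achievable on the integer-interference channel.
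\end{corollary}

\begin{IEEEproof}
Let all users share one code from the ensemble of Section~\ref{sec:nest}. The reduced interference $[\sum_{i\ne j}a_{ji}\bv X_i]^*$ lies in a known coset of $\Lambda_f$. So $\bv Y_j^*$ is the output of a reduced two-user MAC with gains $(1,h_{jj})$.

The matrix $\bv E=[-h_{jj}\bv X_j-\bv Z_j\ \ \bv X_j]$ does not involve the interference, so the error analysis applies unchanged. A union bound over the receivers gives one code that works for all of them. The dithers can then be fixed, since every point of $\cV$ meets the power constraint.
\end{IEEEproof}

The rate of \cite[Theorem~2]{OE} is at most the minimum over $j$ of \eqref{eq:OE} at $\gamma=h_{jj}$. By Corollary~\ref{cor:gap} below, it never exceeds the present rate when $\SNR\ge4$.

\section{Quantifying the Cost of a Shared Code}
\label{sec:cost}

We return to the two-user modulo channel. The first result bounds what shaping can gain.

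\begin{corollary}\label{cor:gap}
For $\SNR\ge4$ we have $\Clin\le\Cnest$. As $\SNR\to\infty$, uniformly in $\gamma$,
\[
\Cnest-\Clin\le\tfrac12\log\tfrac{\pi e}6+o(1)<0.255+o(1).
\]
\end{corollary}

\begin{IEEEproof}
Lemma~\ref{lem:any} with $\Lambda=L\ZZ$ bounds each term of \eqref{eq:two} by the corresponding term of \eqref{eq:nest}.

For the other direction, use $h(Z^*)\le\frac12\log(2\pi e/\SNR)$. This gives $C_0/2\ge\frac14\log\SNR-\frac14\log\frac{\pi e}6$. Fix $\eta>0$, and let $a$ and $s$ be as in \eqref{eq:low}.

If $s>\eta$, then by \eqref{eq:low} the term of $(q,r)$ exceeds $\frac14\log\SNR$ once the SNR is large.

If $s\le\eta$, the entropy power inequality gives $h(aU+qZ)\ge\frac12\log(12s^2)$. By Property~\ref{p1}, reduction loses at most the entropy of an integer variable with second moment at most $\eta^2/3$. This loss is bounded by some $\epsilon(\eta)$ that vanishes with $\eta$. The term is therefore at least $\frac12\log(s^2\SNR)-\frac12\log\frac{\pi e}6-\epsilon(\eta)$. Let $\eta\to0$.
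\end{IEEEproof}

The second result gives the exact distribution of the loss relative to the sum-rate bound $\frac14\log\SNR$.

\begin{corollary}
Let $\SNR\ge4$, $t\ge0$ and $\tau=2^{-t}\SNR^{1/4}$, and let $\varphi$ be Euler's totient function. For $\gamma$ uniform on $[0,1)$,
\[
\Pr\Big(\Cnest(\gamma)<\tfrac14\log\SNR-t\Big)=\frac2{\sqrt{\SNR}}\sum_{1\le q<\tau}\frac{\varphi(q)}q\sqrt{\tau^2-q^2}.
\]
As $\SNR\to\infty$, this probability tends to $\frac3\pi4^{-t}$.
\end{corollary}

\begin{IEEEproof}
The event occurs exactly when $q^2+\SNR(q\gamma-r)^2<\tau^2$ for some coprime pair with $q\ge1$. At most one pair can do so. Otherwise two such pairs would give an integer matrix $P$ of rank two with $\SNR\le\det(P^TQP)<\tau^4\le\SNR$, by Hadamard's inequality.

Modulo $1$, each $q<\tau$ thus contributes $\varphi(q)$ intervals of length $2\sqrt{\tau^2-q^2}/(q\sqrt{\SNR})$, and all these intervals are disjoint. The limit follows from $\sum_{q\le x}\varphi(q)/q\sim6x/\pi^2$ and summation by parts.
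\end{IEEEproof}

At high SNR, sharing a nested lattice code therefore costs nothing for a fraction $1-3/\pi\approx4.5\%$ of the gains. It costs more than two bits for about $6\%$ of them.

\section{Concluding Remarks}
\label{sec:conc}

Theorems~\ref{thm:two} and~\ref{thm:K} settle the single-linear-code problem of \cite{OE} for all parameters and any number of users. Theorem~\ref{thm:nest} settles its nested lattice version for two users at $\SNR\ge4$, and for any number of users when the coarse lattice is good.

We have not determined the nested lattice capacity of the reduced channel below $\SNR=4$. Nor have we found the best coarse lattice for three or more users, or for the unreduced channel; Proposition~\ref{prop:cubic} shows that it need not be a good one. Finally, our converses concern a receiver that decodes all codewords. They do not bound the capacity of the interference channel.

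\appendices

\section{Proofs of Lemmas~\ref{lem:quant}, \ref{lem:limit} and~\ref{lem:rigid}}
\label{app:A}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:quant}]
The representatives of $\TT_m$ form an arithmetic progression with step $L/m$. So there is an interval $\mathcal J$ of length $L/m$ whose translates by these points partition $[-L/2,L/2)$.

Let $\Delta$ be uniform on $\mathcal J^K$ and independent of $(X,Z)$. Then $\bv U=X+\Delta$ is uniform on $[-L/2,L/2)^K$, with no wrap-around. Its output is $Y=[Y_X+\sum_i\gamma_i\Delta_i]^*$. The pairs $(\bv U+\cH,\Delta)$ and $(X+\cH,\Delta)$ determine each other. Hence
\[
h(Y\mid\bv U+\cH)\ge h(Y\mid\bv U+\cH,\Delta)=h(Y_X\mid X+\cH).
\]
If $\cH\subseteq\TT_m^K$, then $\Delta$ is a function of $\bv U+\cH$, and equality holds. Subtracting $h(Z^*)$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:limit}]
Choose primes $p_\nu\to\infty$ and subspaces $S_\nu$ of a fixed dimension $d\ge1$ along which the lower limit is approached. The annihilator of $\cH_{S_\nu}$ is
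\[
N_\nu=\{a\in\ZZ^K:a\cdot v=0\text{ in }\FF_{p_\nu}\text{ for all }v\in S_\nu\}.
\]
By a diagonal argument, we may assume that the indicator of $N_\nu$ converges pointwise to that of a subgroup $N\subseteq\ZZ^K$.

If $la\in N$ for an integer $l\ne0$, then $a\in N$, because $l$ is invertible modulo all large primes. So $N$ is the row lattice of a primitive $j\times K$ matrix $M$. The rows of $M$ are independent modulo every prime, and they annihilate $S_\nu$ for large $\nu$. Hence $K-j\ge d$.

For fixed $y$, averaging $\kappa(y|\cdot)$ over a subgroup keeps the Fourier coefficients in its annihilator and deletes the others. The annihilator of $\ker M$ is $N$. By Parseval's identity and dominated convergence, $\kappa_{\cH_{S_\nu}}\to\kappa_{\ker M}$ in $L^2(\TT\times\TT^K)$.

All these densities take values in one compact subset of $(0,\infty)$, on which $x\log x$ is Lipschitz. Since
\[
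h(Y\mid\bv U+\cH)=-\EE\int_\TT\kappa_\cH(y|\bv U)\log\kappa_\cH(y|\bv U)\,dy,
\]
we obtain $J(\cH_{S_\nu})\to J(\ker M)\ge(K-j)R^\star\ge dR^\star$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rigid}]
Rescale $\TT_m$ to $\{-m/2,\dots,m/2-1\}$, with addition $\oplus$ modulo $m$. Then $f(x)=\sum_i\gamma_ix_i$ modulo $m$.

Define the carry $c(a,b)$ by $a+b=(a\oplus b)+m\,c(a,b)$. For $b>0$, it equals $1$ at the $b$ largest values of $a$. For $b<0$, it equals $-1$ at the $|b|$ smallest values of $a$. Otherwise it is zero. Since $\gamma_1=1$,
\begin{equation}
\delta_v(x):=\frac{f(x)+f(v)-f(x\oplus v)}m=\sum_{i\ge2}\gamma_i\,c(x_i,v_i)\pmod 1.
\label{eq:carry}
\end{equation}
Let $\pi(v)$ be the probability that $\delta_v(x)\ne0$ modulo $1$, for uniform $x$.

The carries are independent, and the $i$th is nonzero with probability $|v_i|/m\le\frac12$. Also $\gamma_i\notin\ZZ$ for $i\ge2$. So once the other carries are fixed, at least one of the two values of the $i$th carry makes \eqref{eq:carry} nonzero. Thus $\pi(v)\ge\max_{i\ge2}|v_i|/m$.

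Suppose that $v_2,\dots,v_K\in\{0,\pm1\}$, and that $u\ge2$ of them are nonzero. The event that exactly one carry occurs gives $\pi(v)\ge\frac um(1-\frac1m)^{u-1}>\frac1m$, because $m\ge2K$. We conclude:
\begin{enumerate}
\item[(i)] $\pi(v)=0$ if and only if $v_2=\dots=v_K=0$.
\item[(ii)] $\pi(v)=1/m$ if and only if exactly one of $v_2,\dots,v_K$ is nonzero, and it equals $\pm1$.
\end{enumerate}

Let $(0,v)\in\Gamma$. Then $f(v)=0$. Since the second projection is onto, we also have $f(x'\oplus v)=f(x')$ for all $x'$. So $\pi(v)=0$, and (i) together with $f(v)=0$ gives $v=0$. Hence $\Gamma$ is the graph of an automorphism $\Psi$ with $f\circ\Psi=f$. By \eqref{eq:carry},
\[
\delta_{\Psi v}(\Psi x)=\delta_v(x),\qquad\pi(\Psi v)=\pi(v).
\]

Fix $i\ge2$. By (ii), $\Psi e_i$ has exactly one nonzero entry among positions $2,\dots,K$. Call this position $l$, and the entry $\varepsilon=\pm1$. Evaluating at $v=e_i$ and $x=(m/2-1)e_i$ gives
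\[
\gamma_i=\gamma_l\,c\big(\varepsilon(m/2-1),\varepsilon\big)\pmod1.
\]
For $\varepsilon=-1$ the carry is zero, because $-m/2$ is one of the representatives. This is where the parity of $m$ is used. It would force $\gamma_i\in\ZZ$, which is excluded. So $\varepsilon=1$ and $\gamma_l=\gamma_i$ modulo $1$, and therefore $l=i$.

By (i), $\Psi e_1$ vanishes in positions $2,\dots,K$. Thus $\Psi$ preserves coordinates $2,\dots,K$ of every vector. The identity $f\circ\Psi=f$ then shows that it preserves the first coordinate as well.
\end{IEEEproof}

\section{Proofs of Lemma~\ref{lem:any} and Proposition~\ref{prop:cubic}}
\label{app:B}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:any}]
(a) We combine a cutoff-rate bound with a comparison between the theta series and the Voronoi cell, of the kind used in \cite{CDLP}. Let $\vartheta=\sum_{\lambda\in\Lambda}e^{-\|\lambda\|^2/2}$. Since $\EE\bv U=0$ and $\EE\|\bv U\|^2\le n$, Jensen's inequality gives
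\begin{equation}
(2\pi)^{n/2}=V\sum_{\lambda\in\Lambda}\EE\,e^{-\|\bv U+\lambda\|^2/2}\ge Ve^{-n/2}\vartheta .
\label{eq:theta}
\end{equation}
Let $g$ be the density of $\bv Z$. The entropy of a probability vector $(p_\lambda)$ is at most $\log(\sum_\lambda\sqrt{p_\lambda})^2$. Apply this to the law of $\bv Z-\bv Z^*$ given $\bv Z^*$, and use Jensen's inequality again:
\begin{align*}
H(\bv Z-\bv Z^*\mid\bv Z^*)&\le\log\int_\cV\Big(\sum_\lambda\sqrt{g(y+\lambda)}\Big)^2dy
=\log\sum_\lambda\int_{\RR^n}\sqrt{g(z)g(z+\lambda)}\,dz\\
&=\log\sum_\lambda e^{-\SNR\|\lambda\|^2/8}\le\log\vartheta .
\end{align*}
The last step uses $\SNR\ge4$. By Property~\ref{p1} and \eqref{eq:theta},
\[
\log V-h(\bv Z^*)\le\log(V\vartheta)-\frac n2\log\frac{2\pi e}{\SNR}\le\frac n2\log\SNR .
\]

(b) Data processing and the Gaussian capacity bound give
\[
h([a\bv U+q\bv Z]^*)-h([q\bv Z]^*)=I(\bv U;[a\bv U+q\bv Z]^*)\le\frac n2\log\Big(1+\frac{a^2\SNR}{q^2}\Big).
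\]
Add $h([q\bv Z]^*)-h(\bv Z^*)\le n\log q$, which is Property~\ref{p2}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:cubic}]
The vectors $v=(1,-1)^T$ and $v=(0,1,-1)^T$, respectively, satisfy $v^TQv=2$. Hence $\Phi(Q)\le\frac12$.

Take $\Lambda=L\ZZ^n$. Let $\Lambda_f/\Lambda\subseteq\TT_3^n$ be the kernel of a uniformly random ternary matrix with $n-k$ rows. The rate is at least $\frac kn\log3$.

Write each dither entry as $D'+\Delta$, with $D'\in\TT_3$ and $\Delta\in[-L/6,L/6)$. The transmitted symbol is then $[T+D']^*+\Delta$, and the receiver cancels the contribution of $\Delta$. What remains is the same channel with inputs $X'$ that are i.i.d.\ uniform on $\TT_3^K$ and independent of the code. Call its output $Y'$.

By the law of large numbers, the receiver can form a list of at most $2^{n(H(X'|Y')+\epsilon)}$ input sequences that contains the true one with probability tending to one. The list does not depend on the code. A wrong member is consistent with the code and the dithers only if it differs from the true one by codewords, which has probability at most $3^{k-n}$. So every rate below $\log3-H(X'|Y')$ is achievable.

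In the first channel, the noiseless output is $X_1'+X_2'$. In the second, it is equivalent to the pair $(X_1',X_2'+X_3')$, because $\alpha$ is irrational. In both cases, as $\SNR\to\infty$, $H(X'|Y')$ tends to the entropy of two uniform ternary symbols given their real sum, which is $\frac49+\frac13\log3$. The achievable rate thus tends to $\frac23\log3-\frac49>0.612$.
\end{IEEEproof}

\end{document}
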